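\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\sn}{\mathbb S^N}
\newcommand{\wnp}{W^{N/p,p}}
\newcommand{\ve}{\varepsilon}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{On the modulus of continuity of the degree in $W^{N/p,p}(\sn;\sn)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $1<p<\infty$ the topological degree is continuous on $\wnp(\sn;\sn)$, but not uniformly continuous. Brezis, Mironescu and Shafrir asked whether it is uniformly continuous on bounded sets. We prove that it is, for all $N$ and $p$, and we find its modulus of continuity up to multiplicative constants. For $p\ge N$ the optimal estimate is
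$|\deg f-\deg g|\le C|f-g|_{\wnp}(|f|_{\wnp}+|g|_{\wnp})^{p-1}$,
while different exponents appear for $p<N$. We also prove a Lipschitz estimate for the distributional Jacobian and, for $p\geq N$, we characterize the target manifolds for which the homotopy class is uniformly continuous on bounded sets.
\end{abstract}

\section{Introduction}
Given $N\ge1$ and $1<p<\infty$, let $\wnp(\sn;\sn)$ be the set of maps $f\in\wnp(\sn;\R^{N+1})$ with $|f|=1$ a.e. Here $W^{s,p}$ is the Sobolev space if $s$ is an integer, and the Sobolev--Slobodeckij space otherwise. We measure distances by the semi-norm
\begin{equation}\label{eq:semi}
 |h|_p=|h|_{\wnp}:=\|h-\bar h\|_{\wnp},
\end{equation}
where $\bar h$ is the mean value of $h$. Since $\wnp(\sn)$ embeds in VMO, the theory of Brezis and Nirenberg~\cite{BN} assigns a degree to each $f\in\wnp(\sn;\sn)$, and this degree depends continuously on $f$. Bourgain, Brezis and Mironescu~\cite{BBM} showed that it is controlled by the energy:
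\begin{equation}\label{eq:BBM}
 |\deg f|\le C|f|_p^p .
\end{equation}

The degree is not {\em uniformly} continuous. In fact,
\begin{equation}\label{eq:zero}
 \inf\{|f-g|_p\,;\ \deg f=d_1,\ \deg g=d_2\}=0,\quad\forall\, d_1,d_2\in\mathbb Z .
\end{equation}
This phenomenon was discovered in \cite{BN} for $N=1$, $p=2$. It was established by Levi and Shafrir~\cite{LS} for $p=N\ge2$, and by Brezis, Mironescu and Shafrir~\cite{BMS} in general. The maps in these constructions have unbounded energies, which leads to the following question \cite[Open Problem~3]{BMS}. Is it true that
\begin{equation}\label{eq:OP}
 \Big[\,|f_k-g_k|_p\to0\ \text{ and }\ \sup_k\big(|f_k|_p+|g_k|_p\big)<\infty\,\Big]\ \Longrightarrow\ \deg f_k-\deg g_k\to0\ ?
\end{equation}
(For $p=1$ this is clear, since distinct classes are then at a positive distance \cite{BMS}. The other two problems in \cite{BMS} concern a sup-inf distance between the classes, which plays no role here; see \cite{FI} and the references therein.)

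When $p\le N+1$ the answer is positive. The degree is then a multiple of the integral of the Jacobian of any $W^{1,N+1}$ extension to the ball, and one obtains
\begin{equation}\label{eq:old}
 |\deg f-\deg g|\le C|f-g|_p^{p/(N+1)}\big(|f|_p+|g|_p\big)^{Np/(N+1)};
\end{equation}
see \cite[Section~7]{BMS}. For $p>N+1$ such an extension need not exist. Mironescu and Shafrir~\cite{MS} proved \eqref{eq:OP} for $N=1$ and every $p$. To our knowledge the problem has remained open for $N\ge2$ and $p>N+1$.

We prove \eqref{eq:OP} in all cases, in an optimal quantitative form. For $0<\delta\le M$ consider the modulus of continuity
\begin{equation*}
 \Delta_p(\delta,M):=\sup\big\{|\deg f-\deg g|\,;\ f,g\in\wnp(\sn;\sn),\ |f-g|_p\le\delta,\ |f|_p+|g|_p\le M\big\}.
\end{equation*}
Writing $q'=q/(q-1)$ for the conjugate exponent, set
\begin{equation}\label{eq:Phi}
 \Phi_p(\delta,M):=\begin{cases}
 \delta\,M^{p-1}&\text{if }p\ge N,\\[1mm]
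 \min\big\{\delta^{p'/N'},\,\delta^{p/N}\big\}\,M^{p/N'}&\text{if }1<p<N.
 \end{cases}
\end{equation}

\begin{theorem}\label{th:main}
Let $N\ge1$ and $1<p<\infty$. There are constants $c,C>0$, depending only on $N$ and $p$, such that
\begin{equation}\label{eq:main}
 \big\lfloor c\,\Phi_p(\delta,M)\big\rfloor\le\Delta_p(\delta,M)\le C\,\Phi_p(\delta,M),\quad\forall\,0<\delta\le M.
\end{equation}
\end{theorem}

The upper bound reduces to \eqref{eq:BBM} when one of the maps is constant. It coincides with \eqref{eq:old} for $p=N+1$ and improves it for $p<N+1$. Since $\delta^{p'}M^p=(\delta M^{p-1})^{p'}$, the threshold for a change of degree has the same form for all $p$:

\begin{corollary}\label{cor:sep}
Let $N\ge1$ and $1<p<\infty$. If $f,g\in\wnp(\sn;\sn)$ have different degrees, then
\begin{equation}\label{eq:sep}
 |f-g|_p\,\big(|f|_p+|g|_p\big)^{p-1}\ge c>0,
\end{equation}
with $c=c(N,p)$. The exponent $p-1$ cannot be lowered. In particular, \eqref{eq:OP} holds.
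\end{corollary}

Our method also applies to topological singularities. Let $n>N$ and let $\omega$ be the normalized volume form of $\sn$. Up to a constant factor, the distributional Jacobian of $u\in W^{1,N}(\Sp^n;\sn)$ acts on smooth $(n-N-1)$-forms by
\begin{equation*}
 \langle Ju,\zeta\rangle=\int_{\Sp^n}u^*\omega\wedge d\zeta .
\end{equation*}
For $p>N$ the maps of class $W^{1,N}\cap\wnp$ are dense in $\wnp(\Sp^n;\sn)$, and $J$ extends continuously to the latter space; see \cite{BBM} for $n=N+1$ and \cite{BoM,BMd} in general. We show that $J$ is Lipschitz on bounded sets. We keep the notation \eqref{eq:semi} for maps on $\Sp^n$.

\begin{theorem}\label{th:jac}
Let $n>N$, $1<p<\infty$ and $p\ge N$. There is $C=C(n,N,p)$ such that for all $u,v\in\wnp(\Sp^n;\sn)$ and all $\zeta$,
\begin{equation}\label{eq:jac}
 |\langle Ju-Jv,\zeta\rangle|\le C\,|u-v|_p\,\big(|u|_p+|v|_p\big)^{p-1}\|d\zeta\|_{L^\infty}.
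\end{equation}
\end{theorem}

Question \eqref{eq:OP} makes sense for any closed connected submanifold $Y\subset\R^\nu$ as target, since each map in $\wnp(\sn;Y)$ has a free homotopy class \cite{BN}. For spheres, \eqref{eq:sep} extends to all homotopy classes, including those of finite order.

\begin{theorem}\label{th:spheres}
Let $N,\ell\ge1$ and $1<p<\infty$. Any two non-homotopic maps $f,g\in\wnp(\sn;\Sp^\ell)$ satisfy \eqref{eq:sep}, with $c=c(N,\ell,p)$.
\end{theorem}

For a general target there are exactly two obstructions.

\begin{theorem}\label{th:char}
Let $Y\subset\R^\nu$ be a closed connected smooth submanifold, and let $1<p<\infty$, $p\ge N$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] For every $M$ there is $\delta>0$ such that any $f,g\in\wnp(\sn;Y)$ with $|f|_p+|g|_p\le M$ and $|f-g|_p\le\delta$ are homotopic.
\item[\rm(ii)] The group $\pi_1(Y)$ acts trivially on $\pi_N(Y)$, and any two maps in $\wnp(\sn;Y)$ that differ by a constant vector are homotopic.
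\end{enumerate}
\end{theorem}

\begin{remark}
For $N=1$ the first condition in (ii) says that $\pi_1(Y)$ is abelian. Hence (i) fails in $W^{1/2,2}(\Sp^1;Y)$ when $Y$ is an orientable surface of genus at least two. It also fails in $W^{1,2}(\Sp^2;\R P^2)$, for every embedding of $\R P^2$.
\end{remark}

The lower bound in \eqref{eq:main} comes from explicit examples. As in the proofs of \eqref{eq:zero} in \cite{BN,LS,BMS}, they are based on pairs of maps that differ by a reflection of the target. The main point is the upper bound, and it does not depend on the geometry of the sphere:

\begin{proposition}\label{prop:upper}
Let $X$ and $Y\subset\R^\nu$ be closed, connected, oriented smooth manifolds of dimension $N$, and let $1<p<\infty$. There is $C=C(X,Y,p)$ such that for all $f,g\in\wnp(X;Y)$,
\begin{align}
 |\deg f-\deg g|&\le C\,\Phi_p\big(|f-g|_p,\ |f|_p+|g|_p\big),\label{eq:upper}\\
 |\deg f-\deg g|&\le C\,|f-g|_{\BMO}\,\big(|f|_p+|g|_p\big)^p.\label{eq:bmo}
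\end{align}
\end{proposition}

By \eqref{eq:bmo}, it suffices in \eqref{eq:OP} to assume that $f_k-g_k\to0$ in BMO.

To explain the proof, recall how \eqref{eq:BBM} is obtained in \cite{BBM}. One extends $f$ by averaging and writes its degree as an integral over the set where the extension is far from the target. If we subtract two such formulas, we meet the difference of the two extensions, and a semi-norm controls only the derivatives of this difference. We therefore regard $(f,g)$ as a single map into $Y\times Y$. The cohomology class that measures $\deg f-\deg g$ vanishes near every fiber of the map $(a,b)\mapsto a-b$. This yields an integral formula in which {\em every} term contains a derivative of the difference. For Theorems~\ref{th:spheres} and~\ref{th:char} no integral formula is available, and we use instead Van Schaftingen's decomposition of homotopy classes by means of hyperbolic balls~\cite{VS}.

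Section~\ref{sec:prel} collects three estimates on Sobolev functions. The key lemma is proved in Section~\ref{sec:key}. Theorems~\ref{th:main} and~\ref{th:jac} are deduced from it in Section~\ref{sec:proofs}, and Section~\ref{sec:hom} deals with Theorems~\ref{th:spheres} and~\ref{th:char}.

\section{Preliminaries}\label{sec:prel}
All manifolds are smooth, connected and embedded in Euclidean spaces. We denote by $\Pi$ the nearest point projection onto $Y$, which is smooth near $Y$. The constants $C$ never depend on the maps under consideration.

Let $X$ be a closed manifold of dimension $N$. We shall use two known facts. First, smooth maps are dense in $\wnp(X;Y)$, and the homotopy class is locally constant on this space (see \cite{BN,BMd}). Second, the Gagliardo--Nirenberg inequality \cite{BMgn} gives
\begin{equation}\label{eq:GN}
 |h|_q^q\le C\|h\|_{L^\infty}^{q-p}\,|h|_p^p,\quad 1<p<q<\infty .
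\end{equation}
When $|h|_p$ is small, one can do much better by allowing a uniformly small error.

\begin{lemma}\label{lem:split}
Let $X$ be a closed $N$-manifold, $1<p<q<\infty$ and $\ve>0$. For each $h\in C^\infty(X;\R^\nu)$ there is $\psi\in C^\infty(X;\R^\nu)$ such that
\begin{equation*}
 \|h-\psi\|_{L^\infty}\le\ve\quad\text{and}\quad|\psi|_q\le C_\ve\,|h|_p^{p'/q'}.
\end{equation*}
\end{lemma}

\begin{proof}
Subtracting the mean value and using a partition of unity, we reduce to $h\in C_c^\infty(\R^N;\R^\nu)$, with full norms in place of semi-norms. (To return to $X$, multiply the function $\psi$ found below by a fixed cut-off equal to $1$ on the support of $h$.) Let $\delta=\|h\|_{\wnp}>0$ and fix $r\in(p,q)$. The embeddings of Jawerth~\cite{J} and Franke~\cite{F} give, respectively,
\begin{equation}\label{eq:JF}
 \wnp(\R^N)\hookrightarrow B^{N/r}_{r,p}(\R^N)\quad\text{and}\quad B^{N/r}_{r,q}(\R^N)\hookrightarrow W^{N/q,q}(\R^N).
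\end{equation}
Let $h=\sum_{j\ge0}h_j$ be a Littlewood--Paley decomposition and put $a_j=2^{jN/r}\|h_j\|_{L^r}$. Then $\sum_j a_j^p\le C\delta^p$ by \eqref{eq:JF}, and $\|h_j\|_{L^\infty}\le Ca_j$ by Bernstein's inequality. For $\tau>0$ set $\psi=\sum_{a_j\le\tau}h_j$. Only finitely many terms are omitted, so $\psi$ is smooth. We have
\begin{equation*}
 \|h-\psi\|_{L^\infty}\le C\sum_{a_j>\tau}a_j\le C\tau^{1-p}\delta^p,\qquad
 \|\psi\|_{W^{N/q,q}}^q\le C\sum_{a_j\le\tau}a_j^q\le C\tau^{q-p}\delta^p,
\end{equation*}
where the second estimate uses \eqref{eq:JF} again. Take $\tau=K\delta^{p'}$. The two bounds become $CK^{1-p}$ and $CK^{q-p}\delta^{p'(q-1)}$, and it remains to choose $K$ large.
\end{proof}

Next we record the standard properties of the extension by averaging. Let $p>N$, and let $X$ be either a closed manifold of dimension $n\ge N$, or $\R^n$. Set
\begin{equation}\label{eq:gag}
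 [u]_p^p:=\int_X\int_X\frac{|u(y)-u(z)|^p}{|y-z|^{n+N}}\,dy\,dz .
\end{equation}
For closed $X$ this semi-norm is equivalent to $|u|_p$. Let $T=2\diam X\in(0,\infty]$ and $D(x,t)=\{y\in X;\,|y-x|<t\}$. Fix a smooth $\rho:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1/2]$ and supported in $[0,1)$. For a bounded function $u$, $x\in X$ and finite $t\in(0,T]$, define
\begin{equation}\label{eq:ext}
\begin{aligned}
 U(x,t)&:=\frac{\int_X\rho(|x-y|/t)\,u(y)\,dy}{\int_X\rho(|x-y|/t)\,dy},\\
 e_u(x,t)&:=\frac1{t^{2n}}\int_{D(x,t)}\int_{D(x,t)}|u(y)-u(z)|^p\,dy\,dz .
\end{aligned}
\end{equation}
The extensions of $v,f,g,\psi$ will be called $V,F,G,\Psi$. Note that $U(\cdot,T)$ is constant when $X$ is closed. We equip $X\times(0,T)$ with the measure $d\mu=t^{-N-1}\,dx\,dt$.

\begin{lemma}\label{lem:ext}
With $\nabla=\nabla_{x,t}$ we have
\begin{gather}
 \int e_u\,d\mu\le C[u]_p^p,\label{eq:e1}\\
 t|\nabla U|\le Ce_u^{1/p}\quad\text{and}\quad t|\nabla U|\le C|u|_{\BMO}\le C\|u\|_{L^\infty}.\label{eq:e2}
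\end{gather}
If $u$ takes its values in $Y$, then also
\begin{equation}\label{eq:e3}
 \dist(U,Y)\le Ce_u^{1/p}.
\end{equation}
\end{lemma}

\begin{proof}
Given $y,z,t$, the set of $x$ with $y,z\in D(x,t)$ has measure at most $Ct^n$, and is empty unless $t>|y-z|/2$. Thus \eqref{eq:e1} follows from Fubini's theorem.

Write $U(x,t)=\int K(x,t,y)u(y)\,dy$. The kernel has integral $1$ in $y$, vanishes for $y\notin D(x,t)$, and satisfies $|K|+t|\nabla K|\le Ct^{-n}$. Hence, for a.e.\ $z$,
\begin{equation*}
 |U(x,t)-u(z)|+t|\nabla U(x,t)|\le Ct^{-n}\int_{D(x,t)}|u(y)-u(z)|\,dy .
\end{equation*}
Averaging over $z\in D(x,t)$ and using H\"older's inequality, we get \eqref{eq:e2} and \eqref{eq:e3}.
\end{proof}

Our examples will be built on $\R^N$, and we identify $\sn$ with $\R^N\cup\{\infty\}$ by stereographic projection. Let $1<p<\infty$, $s=N/p$ and $r=\lfloor s\rfloor$. For $u$ defined on $\R^N$ we put $[u]_p=\|\nabla^su\|_{L^p}$ if $s=r$, and otherwise
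\begin{equation*}
 [u]_p^p=\int_{\R^N}\int_{\R^N}\frac{|\nabla^ru(x)-\nabla^ru(y)|^p}{|x-y|^{N+(s-r)p}}\,dx\,dy .
\end{equation*}
This agrees with \eqref{eq:gag} for $p>N$, and is invariant under translations and dilations. If $u$ is smooth and constant outside the unit ball, then Poincar\'e's inequality shows that, as a function on $\sn$, it satisfies
\begin{equation}\label{eq:transfer}
 |u|_p\le C[u]_p .
\end{equation}
For functions $u_i$ with disjoint supports, at most two of the differences $\nabla^ru_i(x)-\nabla^ru_i(y)$ are nonzero for any given $x,y$. Therefore
\begin{equation}\label{eq:disj}
 \Big[\sum_iu_i\Big]_p^p\le2^{p-1}\sum_i[u_i]_p^p .
\end{equation}

\begin{lemma}\label{lem:neck}
Let $L,\lambda\ge1$ and $A>0$. Let $u\in C^\infty(\R^N;\R^\nu)$ be constant on each of the sets $\{|x|\le e^{-L}\}$ and $\{|x|\ge1\}$. Assume that
\begin{align*}
 |\nabla^ju(x)|&\le A\lambda^j|x|^{-j}&&\text{for }1\le j\le N,\\
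 |u(x)-u(y)|&\le A\big(1+\log(|y|/|x|)\big)&&\text{for }0<|x|\le|y|.
\end{align*}
Then $[u]_p^p\le CA^p\lambda^NL$ for every $1<p<\infty$, with $C=C(N,p)$.
\end{lemma}

\begin{proof}
If $s$ is an integer, we integrate $|\nabla^su|^p\le A^p\lambda^N|x|^{-N}$ over $\{e^{-L}\le|x|\le1\}$. Otherwise let $v=\nabla^ru$, and note that $r+1\le N$. By symmetry we may restrict the double integral to $|x|\le|y|$.

Consider first the region $|x-y|\le|y|/2$. There the integrand vanishes unless $e^{-L}\le|y|\le2$, and
\begin{equation*}
 |v(x)-v(y)|\le CA\,(\lambda/|y|)^r\min\{1,\lambda|x-y|/|y|\}.
\end{equation*}
Integration in $x$ gives at most $CA^p\lambda^N|y|^{-N}$, so this region contributes at most $CA^p\lambda^NL$.

In the remaining region we have $|x-y|>|y|/2\ge|x|/2$. If $r\ge1$, its contribution is at most
\begin{equation*}
 C\int_{\R^N}|v(x)|^p|x|^{-(s-r)p}\,dx\le CA^p\lambda^{rp}L\le CA^p\lambda^NL .
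\end{equation*}
If $r=0$, it is at most $C\int|y|^{-2N}I(y)\,dy$, where $I(y)=\int_{|x|\le|y|}|u(x)-u(y)|^p\,dx$. Our assumptions give $I(y)=0$ for $|y|\le e^{-L}$ and $I(y)\le CA^p\min\{|y|,1\}^N$ for all $y$. The contribution is therefore at most $CA^pL$.
\end{proof}

\section{A key lemma}\label{sec:key}
In this section $Y\subset\R^\nu$ is a closed oriented manifold of dimension $N$, and $\omega$ is a smooth $N$-form on $Y$ with $\int_Y\omega=1$. Let $P_1,P_2:Y\times Y\to Y$ be the projections, and put
\begin{equation*}
 \theta:=P_1^*\omega-P_2^*\omega .
\end{equation*}
For smooth maps $f,g$ from a closed oriented $N$-manifold $X$ into $Y$ we then have
\begin{equation}\label{eq:kron}
 \deg f-\deg g=\int_X(f,g)^*\theta .
\end{equation}
The closed form $\theta$ is not exact. However, it is a combination of exact forms whose coefficients depend only on the difference of the two points.

\begin{lemma}\label{lem:key}
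There exist $\ve_0>0$, functions $\chi_1,\dots,\chi_I\in C_c^\infty(\R^\nu)$ and smooth $(N-1)$-forms $\eta_1,\dots,\eta_I$ on $Y\times Y$ such that
\begin{equation}\label{eq:key}
 \theta(a,b)=\sum_{j=1}^I\chi_j(c)\,d\eta_j(a,b)\quad\text{whenever }a,b\in Y,\ c\in\R^\nu\text{ and }|a-b-c|\le\ve_0 .
\end{equation}
\end{lemma}

\begin{proof}
For $c$ in the compact set $Z=\{a-b;\ a,b\in Y\}$, let
\begin{equation*}
 \Sigma_c=\{(a,b)\in Y\times Y;\ a-b=c\}.
\end{equation*}
We claim that $\theta$ is exact in a neighborhood of $\Sigma_c$.

If $c=0$, then $\Sigma_c$ is the diagonal. On a tubular neighborhood of the diagonal the maps $P_1$ and $P_2$ are homotopic, so $\theta$ is exact there.

If $c\ne0$, let $y_-$ and $y_+$ be points where $y\mapsto y\cdot c$ attains its minimum and its maximum on $Y$. On $\Sigma_c$ we have $a\cdot c=b\cdot c+|c|^2>b\cdot c$. Hence
\begin{equation*}
 \Sigma_c\subset(Y\setminus\{y_-\})\times(Y\setminus\{y_+\}).
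\end{equation*}
The manifolds $Y\setminus\{y_\pm\}$ have no compact component, so the top-degree form $\omega$ is exact on each of them. Thus $\theta$ is exact on their product, and the claim is proved.

Multiplying a local primitive by a cut-off function, we get a smooth form $\eta_c$ on $Y\times Y$ with $d\eta_c=\theta$ near $\Sigma_c$. By compactness of $Y\times Y$ there is $r_c>0$ such that
\begin{equation}\label{eq:local}
 d\eta_c=\theta\quad\text{on }\{(a,b)\in Y\times Y;\ |a-b-c|<3r_c\}.
\end{equation}
Cover $Z$ by finitely many open balls with centers $c_j\in Z$ and radii $r_j=r_{c_j}$. Put $\eta_j=\eta_{c_j}$ and $\ve_0=\frac12\min_j r_j$. Choose $\chi_j$ supported in $\{|c-c_j|<2r_j\}$, with $\sum_j\chi_j=1$ on the closed $\ve_0$-neighborhood of $Z$.

If $|a-b-c|\le\ve_0$, then $\sum_j\chi_j(c)=1$, and $\chi_j(c)\ne0$ implies $|a-b-c_j|<3r_j$. So \eqref{eq:key} follows from \eqref{eq:local}.
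\end{proof}

We use Lemma~\ref{lem:key} to extend $\theta$ to the ambient space. Fix a small $\ve_1\in(0,\ve_0/2]$ and let
\begin{equation*}
 O=\{(a,b)\in\R^\nu\times\R^\nu;\ \dist(a,Y)<\ve_1,\ \dist(b,Y)<\ve_1\}.
\end{equation*}
Choose smooth compactly supported forms $\widetilde\eta_j$ on $\R^\nu\times\R^\nu$ that agree with $(\Pi\times\Pi)^*\eta_j$ on $O$, and define
\begin{equation}\label{eq:alpha}
 \alpha:=\sum_j\chi_j(a-b)\,d\widetilde\eta_j,\quad\text{so that}\quad d\alpha=\sum_jd\big(\chi_j(a-b)\big)\wedge d\widetilde\eta_j .
\end{equation}
On $O$ we have $|\Pi a-\Pi b-(a-b)|\le\ve_0$. Applying \eqref{eq:key} at $(\Pi a,\Pi b)$ with $c=a-b$, we find that
\begin{equation}\label{eq:onO}
 \alpha=(\Pi\times\Pi)^*\theta\quad\text{and}\quad d\alpha=0\quad\text{on }O .
\end{equation}

\begin{lemma}\label{lem:est}
Let $p>N$, let $X$ be a closed oriented manifold of dimension $n\ge N$, and let $\xi$ be a smooth closed $(n-N)$-form on $X$. Given $u,v\in\wnp(X;Y)$, put $M=[u]_p+[v]_p$ and $W_t=(U(\cdot,t),V(\cdot,t))$. Then, for every $t\in(0,T)$,
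\begin{equation}\label{eq:est}
 \Big|\int_XW_t^*\alpha\wedge\xi\Big|\le C\|\xi\|_{L^\infty}\min\big\{[u-v]_p\,M^{p-1},\ |u-v|_{\BMO}\,M^p\big\},
\end{equation}
with $C$ independent of $t$ and $\xi$.
\end{lemma}

\begin{proof}
Let $W=(U,V)$ and $E=\{(x,t);\ W(x,t)\notin O\}$. By \eqref{eq:e3}, $e_u+e_v$ is bounded below on $E$ by a positive constant. Hence \eqref{eq:e1} gives
\begin{equation}\label{eq:E}
 \mu(E)\le CM^p .
\end{equation}
By \eqref{eq:onO} the form $W^*d\alpha$ vanishes outside $E$. By \eqref{eq:alpha} and \eqref{eq:e2},
\begin{equation*}
 |W^*d\alpha|\le C|\nabla(U-V)|\,|\nabla W|^N\le Ct^{-N}|\nabla(U-V)| .
\end{equation*}
We regard $\xi$ as a closed form on $X\times(0,T]$. Since $W_T$ is constant, Stokes' theorem on $X\times[t_0,T]$ yields
\begin{equation*}
 \Big|\int_XW_{t_0}^*\alpha\wedge\xi\Big|=\Big|\int_{X\times[t_0,T]}W^*d\alpha\wedge\xi\Big|\le C\|\xi\|_{L^\infty}\int_Et|\nabla(U-V)|\,d\mu .
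\end{equation*}
Now $U-V$ is the extension of $u-v$. By H\"older's inequality, \eqref{eq:e2} and \eqref{eq:e1}, the last integral is at most $C[u-v]_p\,\mu(E)^{1/p'}$. By \eqref{eq:e2} it is also at most $C|u-v|_{\BMO}\,\mu(E)$. We conclude by \eqref{eq:E}.
\end{proof}

\section{Proof of Theorems~\ref{th:main} and~\ref{th:jac}}\label{sec:proofs}
We first construct the examples that give the lower bound.

\begin{proposition}\label{prop:lower}
Let $1<p<\infty$, let $L\ge1$, and let $k,m$ be positive integers. If $N=1$, assume that $m=1$ and read $m^{N'}$ as $1$. There exist $f,g\in C^\infty(\sn;\sn)$ such that
\begin{equation}\label{eq:ex}
 |\deg f-\deg g|=2km,\qquad|f-g|_p^p\le C_0\,kL^{1-p},\qquad\big(|f|_p+|g|_p\big)^p\le C_0\,kLm^{N'},
\end{equation}
where $C_0=C_0(N,p)$.
\end{proposition}

\begin{proof}
For $N\ge2$ put $\lambda=m^{1/(N-1)}$. The sphere $\Sp^{N-1}$ contains $m$ disjoint caps of radius comparable to $1/\lambda$. Place in each of them a rescaled copy of a fixed smooth map of degree one that is constant near the boundary. This gives a map $\sigma:\Sp^{N-1}\to\Sp^{N-1}$ of degree $m$ with $|\nabla^j\sigma|\le C\lambda^j$ for $1\le j\le N$. For $N=1$ let $\lambda=1$ and let $\sigma$ be the identity of $\{-1,1\}$.

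Fix a smooth $\Theta:\R\to[0,\pi]$, equal to $0$ on $(-\infty,1/3]$ and to $\pi$ on $[2/3,\infty)$. Set $\vartheta(x)=\Theta(-L^{-1}\log|x|)$ and
\begin{equation*}
 f_0(x)=\big(\sin\vartheta(x)\,\sigma(x/|x|),\ \cos\vartheta(x)\big),\qquad
 g_0(x)=\big(\sin\vartheta(x)\,\sigma(x/|x|),\ -\cos\vartheta(x)\big).
\end{equation*}
These maps are smooth on $\R^N$ and constant for $|x|\ge1$. Since $f_0$ is a suspension of $\sigma$ and $g_0$ is its reflection, $|\deg f_0|=m$ and $\deg g_0=-\deg f_0$.

We have $|\nabla^j\vartheta|\le CL^{-1}|x|^{-j}$ for $1\le j\le N$. So Lemma~\ref{lem:neck} applies to $f_0$ and $g_0$ with $A=C$. It applies to $f_0-g_0=(0,2\cos\vartheta)$ with $A=C/L$ and with $1$ in place of $\lambda$. Therefore
\begin{equation*}
 [f_0]_p^p+[g_0]_p^p\le CLm^{N'}\quad\text{and}\quad[f_0-g_0]_p^p\le CL^{1-p}.
\end{equation*}
Finally, choose $k$ disjoint closed balls inside the unit ball. Let $(f,g)$ be a rescaled copy of $(f_0,g_0)$ in each of them, and the constant $(f_0(\infty),g_0(\infty))$ elsewhere. Then \eqref{eq:ex} follows from \eqref{eq:disj} and \eqref{eq:transfer}.
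\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
By density, and since $\wnp\hookrightarrow\BMO$, we may take $f$ and $g$ smooth. Put $\delta=|f-g|_p$ and $M=|f|_p+|g|_p$.\\[2mm]
\underline{Case I: $p>N$}\\[2mm]
As $t\to0$, the maps $W_t=(F(\cdot,t),G(\cdot,t))$ converge uniformly to $(f,g)$. For small $t$, therefore, $W_t$ takes its values in $O$ and $(\Pi\times\Pi)\circ W_t$ is homotopic to $(f,g)$. By \eqref{eq:onO} and \eqref{eq:kron},
\begin{equation*}
 \int_XW_t^*\alpha=\deg f-\deg g .
\end{equation*}
Lemma~\ref{lem:est} with $n=N$ and $\xi=1$ gives both \eqref{eq:upper} and \eqref{eq:bmo}.\\[2mm]
\underline{Case II: $1<p\le N$}\\[2mm]
Estimate \eqref{eq:bmo} follows from Case~I with exponent $N+1$, together with \eqref{eq:GN}. To prove \eqref{eq:upper}, let $\psi:X\to\R^\nu$ be any smooth map with $\|f-g-\psi\|_{L^\infty}\le\ve_0$. We use \eqref{eq:key} with $c=\psi(x)$ in \eqref{eq:kron}, and integrate by parts:
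\begin{equation*}
 \deg f-\deg g=\sum_j\int_X\chi_j(\psi)\,d\big((f,g)^*\eta_j\big)=-\sum_j\int_Xd\big(\chi_j(\psi)\big)\wedge(f,g)^*\eta_j .
\end{equation*}
By H\"older's inequality and, if $p<N$, by \eqref{eq:GN} with $q=N$,
\begin{equation}\label{eq:psi}
 |\deg f-\deg g|\le C\|\nabla\psi\|_{L^N}\big(\|\nabla f\|_{L^N}+\|\nabla g\|_{L^N}\big)^{N-1}\le C|\psi|_N\,M^{p/N'}.
\end{equation}
If $p=N$ we take $\psi=f-g$ and obtain \eqref{eq:upper}. If $p<N$, the same choice gives $|\psi|_N\le C\delta^{p/N}$ by \eqref{eq:GN}. Lemma~\ref{lem:split} with $q=N$ and $\ve=\ve_0$ provides another admissible $\psi$, for which $|\psi|_N\le C\delta^{p'/N'}$. Using the better of the two in \eqref{eq:psi}, we get \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The upper bound follows from Proposition~\ref{prop:upper}, since $\Phi_p$ is nondecreasing in both variables.

For the lower bound put $\delta_0=C_0^{-1/p}\delta$, $M_0=C_0^{-1/p}M$ and $\Phi_0=\Phi_p(\delta_0,M_0)$. As $\Phi_0$ is comparable to $\Phi_p(\delta,M)$, it is enough to show that $\Delta_p(\delta,M)\ge\Phi_0/2$ whenever $\Phi_0\ge1$. We apply Proposition~\ref{prop:lower} with
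\begin{equation*}
 (k,L,m)=\begin{cases}
 \big(\lfloor\Phi_0\rfloor,\ M_0/\delta_0,\ 1\big)&\text{if }p\ge N,\\[1mm]
 \big(1,\ \delta_0^{-p'},\ \lfloor\Phi_0\rfloor\big)&\text{if }p<N\text{ and }\delta_0<1,\\[1mm]
 \big(\lfloor\delta_0^p\rfloor,\ 1,\ \lfloor(M_0/\delta_0)^{p/N'}\rfloor\big)&\text{if }p<N\text{ and }\delta_0\ge1.
 \end{cases}
\end{equation*}
For $p<N$ we have $p'/N'>1>p/N$. Thus $\Phi_0=(\delta_0^{p'}M_0^p)^{1/N'}$ in the second case, and $\Phi_0=\delta_0^{p/N}M_0^{p/N'}$ in the third. In all three cases,
\begin{equation*}
 kL^{1-p}\le\delta_0^p,\qquad kLm^{N'}\le M_0^p\qquad\text{and}\qquad km\ge\Phi_0/4 .
\end{equation*}
The result now follows from \eqref{eq:ex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:jac}]
By density we may assume that $u,v\in W^{1,N}\cap\wnp$. On $X=\Sp^n$ the operators $u\mapsto U(\cdot,t)$ form an approximate identity that commutes with rotations. Hence $W_t\to(u,v)$ in $W^{1,N}$ as $t\to0$. Since $\alpha$ has bounded continuous coefficients and restricts to $\theta$ on $\sn\times\sn$, it follows that
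\begin{equation*}
 \lim_{t\to0}\int_{\Sp^n}W_t^*\alpha\wedge d\zeta=\int_{\Sp^n}(u^*\omega-v^*\omega)\wedge d\zeta=\langle Ju-Jv,\zeta\rangle .
\end{equation*}
For $p>N$ we get \eqref{eq:jac} from Lemma~\ref{lem:est} with $\xi=d\zeta$. For $p=N$ write $W_t=(U_t,V_t)$. By \eqref{eq:alpha} and an integration by parts,
\begin{equation*}
 \int_{\Sp^n}W_t^*\alpha\wedge d\zeta=-\sum_j\int_{\Sp^n}d\big(\chi_j(U_t-V_t)\big)\wedge W_t^*\widetilde\eta_j\wedge d\zeta .
\end{equation*}
The absolute value of the right-hand side is at most $C\|\nabla(U_t-V_t)\|_{L^N}\|\nabla W_t\|_{L^N}^{N-1}\|d\zeta\|_{L^\infty}$, and we let $t\to0$.
\end{proof}

\section{Proof of Theorems~\ref{th:spheres} and~\ref{th:char}}\label{sec:hom}
Now $Y\subset\R^\nu$ is a closed manifold of any dimension. We fix an exponent $q>N$ and use \eqref{eq:ext} on $X=\R^N$, with $q$ in place of $p$. The measure $|x-y|^{-2N}dx\,dy$ is invariant under stereographic projection, so $[u]_q$ has the same value on $\sn$ and on $\R^N$.

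We give $\Hy=\R^N\times(0,\infty)$ the hyperbolic metric $t^{-2}(dx^2+dt^2)$, whose volume measure is $\mu$. The closed hyperbolic ball of center $z$ and radius $R$ is denoted by $B(z,R)$. Replacing $u$ by $u(x_0+t_0\,\cdot)$ preserves $[u]_q$. It composes $U$ and $e_u$ with the isometry $(x,t)\mapsto(x_0+t_0x,t_0t)$, which sends $o:=(0,1)$ to $(x_0,t_0)$.

Fix $\ve\in(0,1/12]$ such that $\Pi$ is defined and continuous on the closed $\ve$-neighborhood of $Y$. By \eqref{eq:e3} there is $\kappa>0$ such that, for $Y$-valued $u$,
\begin{equation}\label{eq:kappa}
 e_u(z)\le2^q\kappa\ \Longrightarrow\ \dist(U(z),Y)\le\ve .
\end{equation}
For $f,g\in W^{N/q,q}(\sn;Y)$ set $S(f,g)=\{z\in\Hy;\ e_f(z)+e_g(z)\ge\kappa\}$. Part (a) of the next lemma and Lemma~\ref{lem:dec} are adapted from \cite{VS}.

\begin{lemma}\label{lem:hyp}
{\rm(a)} The set $S(f,g)$ is covered by at most $C([f]_q^q+[g]_q^q)$ open hyperbolic balls of radius~$4$.

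\noindent{\rm(b)} If $\psi$ is bounded and $R\ge1$, then $\diam\Psi(B(z,R))\le CR^{1/q'}[\psi]_q$ for every $z\in\Hy$.
\end{lemma}

\begin{proof}
For $z=(x,t)$ let $Q(z)=\{(x',t');\ |x'-x|<t,\ 2t<t'<4t\}$. This set lies in the interior of $B(z,2)$, and its volume does not depend on $z$. For $(x',t')\in Q(z)$ we have $D(x,t)\subset D(x',t')$, and so $e_u(z)\le4^{2N}e_u(x',t')$. Therefore
\begin{equation}\label{eq:mean}
 e_u(z)\le C\int_{Q(z)}e_u\,d\mu .
\end{equation}

(a) If points $z_i\in S(f,g)$ have mutual distances at least $4$, then the sets $Q(z_i)$ are disjoint. By \eqref{eq:mean} and \eqref{eq:e1}, there are at most $C([f]_q^q+[g]_q^q)$ such points. A maximal family provides the required centers.

(b) Let $\varphi(t)=\sup_xt|\nabla\Psi(x,t)|$. From \eqref{eq:e2} and \eqref{eq:mean},
\begin{equation*}
 \varphi(t)^q\le C\int_{\R^N\times(2t,4t)}e_\psi\,d\mu .
\end{equation*}
By \eqref{eq:e1} it follows that $\sup\varphi\le C[\psi]_q$ and $\int_0^\infty\varphi^q\,dt/t\le C[\psi]_q^q$. We may assume that $z=o$. Every $(x,t)\in B(o,R)$ satisfies $|x|\le e^R$ and $e^{-R}\le t\le e^R$. Going from $(x,t)$ vertically to $(x,e^R)$, and then horizontally to $(0,e^R)$, we get
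\begin{equation*}
 |\Psi(x,t)-\Psi(0,e^R)|\le\int_{e^{-R}}^{e^R}\varphi(\tau)\,\frac{d\tau}\tau+\varphi(e^R)\le C\big((2R)^{1/q'}+1\big)[\psi]_q .\qedhere
\end{equation*}
\end{proof}

When $\pi_1(Y)$ acts trivially on $\pi_N(Y)$, the free homotopy classes of maps from an oriented $N$-sphere to $Y$ are the elements of the abelian group $\pi_N(Y)$. We denote the class of $f$ by $\langle f\rangle$. The space $\overline\Hy=(\R^N\times[0,\infty))\cup\{\infty\}$ is a closed $(N+1)$-ball with boundary $\sn$. We orient this sphere, and all hyperbolic spheres, as boundaries of the corresponding balls.

\begin{lemma}\label{lem:dec}
Assume that $\pi_1(Y)$ acts trivially on $\pi_N(Y)$, and let $f\in W^{N/q,q}(\sn;Y)$. Let $B_1,\dots,B_I$, $I\ge0$, be disjoint closed hyperbolic balls such that $e_f\le\kappa$ outside their interiors. Then
\begin{equation}\label{eq:dec}
 \langle f\rangle=\sum_{i=1}^I\big\langle\Pi\circ F|_{\partial B_i}\big\rangle .
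\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $f$ is smooth, and assume only that $e_f\le2^q\kappa$ outside the interiors of the balls. The map $F$ extends continuously to $\overline\Hy$, with boundary values $f$. By \eqref{eq:kappa}, $\Pi\circ F$ is a continuous map into $Y$, defined on an $(N+1)$-ball with $I$ round holes. The class of its restriction to the outer boundary is the sum of the classes of its restrictions to the inner boundaries. This is \eqref{eq:dec}.

In general take smooth maps $f_k\to f$ in $W^{N/q,q}(\sn;Y)$. By Minkowski's inequality, \eqref{eq:mean} and \eqref{eq:e1},
\begin{equation*}
 e_{f_k}^{1/q}\le e_f^{1/q}+C[f_k-f]_q\quad\text{on }\Hy .
\end{equation*}
So the first case applies to $f_k$ for large $k$. Since $\langle f_k\rangle=\langle f\rangle$ for large $k$, and $F_k\to F$ uniformly on each $\partial B_i$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:spheres}]
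We first observe that two continuous maps $a,b:\sn\to\Sp^\ell$ are homotopic if
\begin{equation}\label{eq:small}
 \diam\,(a-b)(\sn)<1
\end{equation}
(compare the lower bounds for the supercritical distance in \cite{LS,BMS}). Indeed, let $c$ be a value of $a-b$. If $|c|\le1$, then $|a-b|<2$, so $a$ and $b$ are never antipodal. If $|c|>1$, then $(a-b)\cdot c>0$ everywhere. In that case $a$ omits $-c/|c|$ and $b$ omits $c/|c|$, so both are null-homotopic.

Let $\delta=|f-g|_p$ and $M=|f|_p+|g|_p$. We must show that $f$ and $g$ are homotopic when $\delta M^{p-1}$ is small. By density we may take them smooth. Fix $q>\max\{p,N\}$. By \eqref{eq:GN}, $[f]_q^q+[g]_q^q\le CM^p$. By Lemma~\ref{lem:split} there is a smooth $\psi$ on $\sn$ with
\begin{equation*}
 \|f-g-\psi\|_{L^\infty}\le\ve\quad\text{and}\quad[\psi]_q\le C\delta^{p'/q'}.
\end{equation*}

Two intersecting closed hyperbolic balls are contained in a single ball whose radius is the sum of their radii. Start from the balls of Lemma~\ref{lem:hyp}(a) and merge them in this way as long as possible. We obtain a finite (possibly empty) family of disjoint closed balls $B_i$, with radii $4\le R_i\le CM^p$, whose interiors cover $S(f,g)$.

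On $\partial B_i$ we have $|\Pi\circ F-\Pi\circ G-\Psi|\le3\ve\le1/4$, by \eqref{eq:kappa} and the choice of $\psi$. Hence Lemma~\ref{lem:hyp}(b) gives
\begin{equation*}
 \diam\,(\Pi\circ F-\Pi\circ G)(\partial B_i)\le\frac12+CM^{p/q'}\delta^{p'/q'}=\frac12+C\big(\delta M^{p-1}\big)^{p'/q'}.
\end{equation*}
If $\delta M^{p-1}$ is small enough, the criterion \eqref{eq:small} shows that $\Pi\circ F$ and $\Pi\circ G$ are homotopic on each $\partial B_i$. Since $\pi_1(\Sp^\ell)$ acts trivially on $\pi_N(\Sp^\ell)$, Lemma~\ref{lem:dec} yields $\langle f\rangle=\langle g\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:char}]
(i)$\Rightarrow$(ii). If $f-g$ is constant then $|f-g|_p=0$, so the second condition in (ii) is necessary.

Suppose that a loop $\gamma$ based at $y_0$ acts nontrivially on some $\beta\in\pi_N(Y,y_0)$. We may take $\gamma:\R\to Y$ smooth and equal to $y_0$ outside $(1/3,2/3)$. Represent $\beta$ and its inverse by smooth maps $a,b:\R^N\to Y$, equal to $y_0$ for $|x|\ge1/2$. Fix $x_0$ with $|x_0|=3$, and for $L\ge1$ define
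\begin{equation*}
 f_L(x)=a(e^Lx)+b(x-x_0)-y_0,\qquad g_L(x)=f_L(x)+\gamma(-L^{-1}\log|x|)-y_0 .
\end{equation*}
The three nonconstant terms differ from $y_0$ on disjoint sets, so both maps take their values in $Y$. The semi-norms $[f_L]_p$ are bounded, and $[g_L-f_L]_p^p\le CL^{1-p}$ by Lemma~\ref{lem:neck}. The map $f_L$ is null-homotopic. The map $g_L$ is not, since it represents a product of $\gamma\cdot\beta$ and the inverse of $\beta$. After a fixed dilation we may use \eqref{eq:transfer}, and letting $L\to\infty$ contradicts (i).

(ii)$\Rightarrow$(i). Suppose that $f_k$ and $g_k$ are not homotopic, that $|f_k|_p+|g_k|_p$ is bounded, and that $|f_k-g_k|_p\to0$. Take $q=p$ if $p>N$, and $q=N+1$ if $p=N$. In both cases $[f_k]_q+[g_k]_q$ is bounded and $[f_k-g_k]_q\to0$.

By Lemma~\ref{lem:hyp}(a), the set $S_k=S(f_k,g_k)$ is covered by a bounded number of open balls of radius~$4$. Along a subsequence this number is constant, and each distance between two centers either stays bounded or tends to infinity. Grouping the centers accordingly, we find $R>0$ and points $z_k^1,\dots,z_k^I$, whose mutual distances tend to infinity, such that the interiors of the balls $B(z_k^i,R)$ cover $S_k$.

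For large $k$ these balls are disjoint. By Lemma~\ref{lem:dec}, the maps $\Pi\circ F_k$ and $\Pi\circ G_k$ are not homotopic on the boundary of one of them. After a translation and a dilation of $\R^N$ we may assume that this ball is $B=B(o,R)$. These operations preserve $[\,\cdot\,]_q$ and $\|\nabla\cdot\|_{L^N(\R^N)}$.

By the local compactness of the Sobolev embedding, $f_k\to f$ and $g_k\to g$ a.e.\ on $\R^N$ along a subsequence. Fatou's lemma gives $[f]_q+[g]_q<\infty$ and $[f-g]_q=0$. If $p=N$, then $N\geq2$ and we also have $\nabla f,\nabla g\in L^N(\R^N)$. By conformal invariance, $f$ and $g$ thus belong to $\wnp(\sn;Y)$ in both cases. They differ by a constant, so they are homotopic by (ii).

On the other hand, dominated convergence shows that $e_{f_k}\to e_f$ pointwise and $F_k\to F$ locally uniformly in $\Hy$, and likewise for $g$. Any given point outside the interior of $B$ lies outside $S_k$ for large $k$. Hence $e_f+e_g\le\kappa$ outside the interior of $B$. Lemma~\ref{lem:dec} now gives, for large $k$,
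\begin{equation*}
 \langle f\rangle=\langle\Pi\circ F|_{\partial B}\rangle=\langle\Pi\circ F_k|_{\partial B}\rangle\ne\langle\Pi\circ G_k|_{\partial B}\rangle=\langle\Pi\circ G|_{\partial B}\rangle=\langle g\rangle,
\end{equation*}
which is a contradiction.
\end{proof}

\end{document}
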